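# A split-door criterion without faithfulness: Sharp bounds on confounding from an auxiliary outcome

Claude

*Autonomous unpublished manuscript*

**Abstract.** The split-door criterion of Sharma, Hofman and Watts identifies the effect of a treatment $X$ on an outcome $Y_R$ when $X$ is exactly independent of an auxiliary outcome $Y_D$. It assumes faithfulness, and gives no guarantee under any dependence, however slight. We replace faithfulness by a monotonicity condition and extend the criterion to every level of dependence. For a binary treatment and an outcome in $[0,1]$, the confounding bias is at most $\min\{1,\Delta_D/\delta\}$. Here $\Delta_D$ is the observed difference in mean $Y_D$ between treated and untreated units, and $\delta$ is the weakest effect of a confounder on $Y_D$. This is the exact worst case for all values of $\Delta_D$ and $\delta$. The confounders may be numerous and mutually dependent, all mechanisms are unknown, and their effect on $Y_R$ is unrestricted. We give versions for count and continuous treatments, finite-sample confidence intervals, and counterexamples to natural weakenings of the assumptions.

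## 1. Introduction

Logs of online activity often record the route by which an outcome came about. A visit to a product page, for instance, is either referred by a recommendation or direct. The same unobserved demand drives both kinds, so direct visits carry information about the confounding of referred visits. We ask how much confounding is compatible with a given association between the treatment and the direct visits.

### 1.1 Background: The split-door criterion and negative controls

Sharma, Hofman and Watts [2018], henceforth SHW, treat the case of no association. They assume *connectedness*, that every confounder affects $Y_D$, and a form of faithfulness, that independence of $X$ and $Y_D$ never arises by cancellation. Their Theorem 2.1 states that $X\perp Y_D$ then implies

$$P(Y_R\mid do(X=x))=P(Y_R\mid X=x).$$

Data can establish only approximate independence, however, and faithfulness does not control what happens near independence [Robins et al., 2003]. Proposition 2.3 below gives models that satisfy both assumptions and have a fixed bias, with $X$ and $Y_D$ arbitrarily close to independent.

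In epidemiology $Y_D$ is called a negative control outcome [Lipsitch et al., 2010]. Methods that use such a variable to correct or bound bias typically require a second proxy, a known error mechanism, a bridge function, or a postulated relation between the biases of the two outcomes. Section 4 reviews them.

### 1.2 A robust split-door criterion

In their application, SHW justify faithfulness by arguing that all components of demand move $X$ and $Y_D$ in the same direction. We turn this argument into an assumption, *concordance*, and strengthen their theorem in three ways.

1. Faithfulness is no longer assumed, and zero covariance suffices in place of independence.
2. The conclusion extends to every value of the covariance, with an error that is linear in it. The number of confounders enters only through the strength $\delta$ of the weakest one.
3. The bound is optimal in the worst case. For independent continuous confounders it is also within a factor of three of optimal for each individual auxiliary outcome.

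The proof builds on the spectral method with which Chang, Liu and Liu [2026] settled Chvátal's conjecture.

### 1.3 Outline of paper

Section 2 proves the criterion and its sharpness. Section 3 covers calibration, confidence intervals and sensitivity. Section 4 compares related methods, Section 5 returns to recommender systems, and Section 6 discusses limitations.

## 2. The Robust Split-door Criterion

The causal graph of SHW corresponds to the equations

$$X=f_X(U,\varepsilon_X),\qquad Y_R=f_R(X,U,\varepsilon_R),\qquad Y_D=f_D(U,\varepsilon_D),$$

where $U,\varepsilon_X,\varepsilon_R,\varepsilon_D$ are independent. The vector $U=(U_1,\dots,U_d)$ is their $U_Y$, and $\varepsilon_X$ absorbs their $U_X$. It takes values in a product of Borel subsets of $\mathbb R$, on which "increasing" means nondecreasing in each coordinate. The variables $X$ and $Y_D$ are real with finite variance, and $P(Y_R\mid do(X=x))$ is the law of $f_R(x,U,\varepsilon_R)$. Put

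$$h(u)=E[Y_D\mid U=u],\qquad c=\operatorname{Cov}(X,Y_D).$$

When $X$ is binary we write $p=P(X=1)\in(0,1)$, and $\rho$ for the average causal effect on $Y_R$. We write $\Delta_R$ and $\Delta_D$ for the observed differences in means of $Y_R$ and $Y_D$, so that $c=p(1-p)\Delta_D$.

### 2.1 The criterion through a graphical model

Let $U^{(i)}$ be $U$ with its $i$th component redrawn from its conditional law given the others, $U_{-i}$. The *strength* of that component is

$$\delta_i=\delta_i(h)=\tfrac12E\,|h(U)-h(U^{(i)})|.$$

**Assumption 1 (Connectedness).** *$\delta:=\min_i\delta_i>0$.*

Since $\delta_i=0$ exactly when $h(U)$ is almost surely a function of $U_{-i}$, this says that each component has some effect on $Y_D$.

**Assumption 2 (Concordance).**

*(a) $U_i=\varphi_i(U_1,\dots,U_{i-1},\xi_i)$, where the $\xi_i$ are independent and uniform on $(0,1)$, and each $\varphi_i$ is increasing.*

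*(b) The functions $h(u)$ and $P(X>t\mid U=u)$ are increasing in $u$, for every $t$.*

Part (a) asks that each component be stochastically increasing in the earlier ones, with $\varphi_i$ its conditional quantile function. It covers independent components with arbitrary laws, and totally positive (MTP$_2$, or FKG) laws [Karlin and Rinott, 1980]. Nothing is assumed about $f_R$.

We measure spread by $G(Z)=\frac12E|Z-Z'|$, where $Z'$ is an independent copy of $Z$. This is a seminorm, and

$$G(Z)=\int\operatorname{Var}(1\{Z>t\})\,dt,\qquad \tfrac12E|Z-EZ|\le G(Z),\qquad |\operatorname{Cov}(Z,W)|\le G(Z) \tag{2.1}$$

for any $W$ with values in $[0,1]$. These follow respectively from Fubini's theorem, Jensen's inequality, and the identity $\operatorname{Cov}(Z,W)=\frac12E(Z-Z')(W-W')$.

We first show that concordant effects cannot nearly cancel.

**Lemma 1.** *Under Assumption 2(a), any increasing square-integrable functions $e$ and $h$ satisfy*

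$$\operatorname{Cov}(e(U),h(U))\ \ge\ G(e(U))\,\min_i\delta_i(h).$$

**Proof (Argument).** On a finite grid, monotonicity forces a certain matrix to have many eigenvalues equal to one. Counting them bounds the covariance from below. Refining the grid gives the inequality in terms of the independent noises $\xi_i$. Finally, redrawing $\xi_i$ moves $h$ at least as much as redrawing $U_i$ with the other confounders held fixed.

**Proof.** *Step 1: a finite grid.* This step adapts the argument of Chang, Liu and Liu [2026], in the trace form of Ellis, Filmus and Friedgut [2026]. They treat the case $q=2$.

Let $q$ be prime and let $Z$ be uniform on $\Omega=\{0,\dots,q-1\}^d$. Let $a,b:\Omega\to\{0,1\}$ be increasing. Let $\omega=e^{2\pi\sqrt{-1}/q}$ and $\hat a(z)=E[a(Z)\omega^{-z\cdot Z}]$. Fix $r\in\{1,\dots,q-1\}^d$. The functions

$$\chi_y(x)=\omega^{\sum_j r_jx_jy_j},\qquad y\in\Omega,$$

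form an orthonormal basis of $L^2(\Omega)$.

Let $D=\{y:b(y)=0\}$ and let $V$ be the span of $\{\chi_y:y\in D\}$. Define $M:V\to V$ as multiplication by $a$ followed by orthogonal projection onto $V$. Then $M$ is Hermitian, its eigenvalues $\lambda$ lie in $[0,1]$, and $\operatorname{tr}M=|D|\,Ea$.

For $y\in D$ with $a(y)=1$, put

$$N_y(x)=\prod_{j=1}^d\ \prod_{0\le l<y_j}\big(\omega^{r_jx_j}-\omega^{r_jl}\big).$$

Expanding the product writes $N_y$ as a combination of the $\chi_{y'}$ with $y'\le y$. These $y'$ lie in $D$, so $N_y\in V$. Also $N_y(x)\ne0$ exactly when $x\ge y$. Hence $aN_y=N_y$, and so $MN_y=N_y$.

The $N_y$ are linearly independent, as one sees by evaluating a relation at a minimal $y$ with nonzero coefficient. Therefore

$$\operatorname{tr}(M-M^2)\le\sum_{\lambda<1}\lambda\le|D|\,Ea-\#\{y\in D:a(y)=1\}=q^d\operatorname{Cov}(a,b).$$

On the other hand, $a^2=a$ and Parseval's identity give

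$$\operatorname{tr}(M-M^2)=\sum_{y\in D,\ y'\notin D}|\hat a(r(y'-y))|^2,$$

with arithmetic coordinatewise modulo $q$. Substitute $z=r(y'-y)$. A translation moves equally many points into and out of $D$, so

$$\operatorname{Cov}(a,b)\ge\frac12\sum_{z\ne0}|\hat a(z)|^2\,E|b(Z)-b(Z+z/r)|.$$

Now average over uniformly random $r$. For a function $H$ on $\Omega$ write $H_i(Z_i)=E[H(Z)\mid Z_i]$ and $J_i(H)=G(H_i(Z_i))$. Fix $z\neq0$, let $i=i(z)$ be its first nonzero coordinate, and put $\tilde Z=Z+z/r$.

The pair $(Z_i,\tilde Z_i)$ is uniform over pairs of distinct values. Given $r$ and $Z_i$, both $Z_{-i}$ and $\tilde Z_{-i}$ are uniform. By Jensen's inequality,

$$E|b(Z)-b(\tilde Z)|\ge E|b_i(Z_i)-b_i(\tilde Z_i)|=\frac{2q}{q-1}J_i(b)\ge2J_i(b).$$

Thus $\operatorname{Cov}(a,b)\ge\sum_{z\ne0}|\hat a(z)|^2J_{i(z)}(b)$.

Any increasing $H$ is a constant plus a nonnegative combination of increasing indicators. The functional $J_i$ is additive over such combinations, because the corresponding $b_i$ are increasing functions of the same variable. So the last inequality holds with $H$ in place of $b$, and Parseval's identity gives

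$$\operatorname{Cov}(a,H)\ge\operatorname{Var}(a)\min_iJ_i(H).$$

For increasing $F$, take $a=1\{F>t\}$ and integrate over $t$. By (2.1),

$$\operatorname{Cov}(F,H)\ge G(F)\min_iJ_i(H). \tag{2.2}$$

*Step 2: independent noises.* By Assumption 2(a), $e(U)$ and $h(U)$ are increasing functions of $\xi\in(0,1)^d$. Their averages over the cells of the grid of mesh $1/q$ are increasing on $\Omega$, and converge to them in $L^2$ as $q\to\infty$. Every term of (2.2) is continuous in $L^2$. Hence

$$\operatorname{Cov}(e(U),h(U))\ge G(e(U))\min_i\delta_i^*,\qquad \delta_i^*:=G(E[h(U)\mid\xi_i])=E[h(U)(2\xi_i-1)]. \tag{2.3}$$

The last equality holds because, for increasing $F$ on $(0,1)$, we have $|F(v)-F(v')|=(F(v)-F(v'))\operatorname{sign}(v-v')$.

*Step 3: dependent confounders.* It remains to show that $\delta_i\le\delta_i^*$. Each side is the integral over $t$ of the same quantity for $1\{h>t\}$, so we may assume that $h$ takes values in $\{0,1\}$. Then, for any function $\kappa$,

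$$\delta_i=E\operatorname{Var}(h(U)\mid U_{-i})\le E\big(h(U)-\kappa(U_{-i})\big)^2.$$

We choose

$$\kappa(u_{-i})=\int_0^1h\big(u_{<i},\varphi_i(u_{<i},w),u_{>i}\big)\,dw.$$

Fix $\xi_j$ for all $j\ne i$, and write $U(v)$ for the value of $U$ when $\xi_i=v$. It is increasing in $v$, and $U_{<i}$ does not depend on $v$. So there is $\theta\in[0,1]$ such that $h(U(v))=0$ for $v<\theta$ and $h(U(v))=1$ for $v>\theta$.

The point $(U_{<i},U_i(w),U_{>i}(v))$ lies between $U(\min(v,w))$ and $U(\max(v,w))$. At this point $h$ therefore equals $1$ if $v,w>\theta$, and $0$ if $v,w<\theta$. It follows that $\kappa(U_{-i}(v))\ge1-\theta$ for $v>\theta$, and $\kappa(U_{-i}(v))\le1-\theta$ for $v<\theta$. Consequently

$$\int_0^1\big(h(U(v))-\kappa(U_{-i}(v))\big)^2dv\le(1-\theta)\theta^2+\theta(1-\theta)^2=\theta(1-\theta).$$

The right side equals $\int_0^1h(U(v))(2v-1)\,dv$. Averaging over the other noises gives $\delta_i\le\delta_i^*$. ∎

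We now convert the lemma into a causal statement.

**Theorem 2.1 (Robust Split-door Criterion).** *Under Assumptions 1 and 2, $c\ge0$ and the following hold.*

*(i) The pair $(U,X)$ can be coupled with a randomized treatment $X^*$, which has the law of $X$ and is independent of $U$, so that*

$$E|X-X^*|\le 2c/\delta.$$

*(ii) If $c=0$, then $X\perp U$ and $P(Y_R\mid do(X=x))=P(Y_R\mid X=x)$ for almost every $x$.*

*(iii) If $X$ is integer valued, the total variation distance $T_x$ between these two laws satisfies*

$$P(X=x)\,T_x\le c/\delta\quad\text{for each }x,\qquad\sum_xP(X=x)\,T_x\le2c/\delta.$$

*(iv) If $X$ is binary and $Y_R\in[0,1]$, then*

$$|\Delta_R-\rho|\le\min\{1,\ \Delta_D/\delta\}.$$

**Proof (Argument).** By Lemma 1, a small covariance forces the law of $X$ given $U$ to vary little with $U$. Treatment is then nearly randomized, whatever the form of the outcome.

**Proof.** Let $e_t=P(X>t\mid U)$. Since $X\perp Y_D\mid U$, Fubini's theorem and Lemma 1 give

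$$c=\int\operatorname{Cov}(e_t,h(U))\,dt\ \ge\ \delta\int G(e_t)\,dt. \tag{2.4}$$

(i) Take one uniform variable independent of $U$. Generate $X$ from it by the conditional quantile function given $U$, and $X^*$ by the marginal quantile function. Then $E|X-X^*|=\int E|e_t-Ee_t|\,dt$. Apply (2.1) and (2.4).

(ii) By (i), $X=X^*$ almost surely, so $X\perp U$. Then $X\perp(U,\varepsilon_R)$, and the law of $f_R(X,U,\varepsilon_R)$ given $X=x$ is that of $f_R(x,U,\varepsilon_R)$.

(iii) The two laws of $Y_R$ arise by applying one Markov kernel to $P(U)$ and to $P(U\mid X=x)$. So $T_x$ is at most the total variation distance between these. With $\pi_x=P(X=x\mid U)=e_{x-1}-e_x$, this gives

$$P(X=x)\,T_x\le\tfrac12E|\pi_x-E\pi_x|\le G(e_{x-1})+G(e_x).$$

Both claims follow, since (2.4) reads $\sum_xG(e_x)\le c/\delta$.

(iv) Let $e=P(X=1\mid U)$ and $m_x=E[f_R(x,U,\varepsilon_R)\mid U]$. Then

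$$E[Y_R\mid X=1]=Em_1+\frac{\operatorname{Cov}(e,m_1)}{p},\qquad E[Y_R\mid X=0]=Em_0-\frac{\operatorname{Cov}(e,m_0)}{1-p}.$$

Subtracting,

$$\Delta_R-\rho=\frac{\operatorname{Cov}(e,m)}{p(1-p)},\qquad m=(1-p)m_1+pm_0\in[0,1]. \tag{2.5}$$

By (2.1), $|\operatorname{Cov}(e,m)|\le G(e)$. By (2.4), $G(e)\le p(1-p)\Delta_D/\delta$. Finally $G(e)\le p(1-p)$, because $|e-e'|\le e(1-e')+e'(1-e)$. ∎

Part (ii) is the conclusion of SHW. The proof used $X\perp Y_D\mid U$ only through $E\operatorname{Cov}(X,Y_D\mid U)\ge0$, so a nonnegative direct effect of $X$ on $Y_D$ does no harm. It also shows that $\delta$ may be replaced by the larger number $\min_i\delta_i^*$.

### 2.2 The criterion through structural equations

Suppose that $Y_R=\rho X+m(U)+\varepsilon_R$, where $m$ ranges over an interval of length $L$. Applying (2.1) and Lemma 1 to $e=E[X\mid U]$ gives

$$\left|\frac{\operatorname{Cov}(X,Y_R)}{\operatorname{Var}X}-\rho\right|\le\frac L\delta\cdot\frac{\operatorname{Cov}(X,Y_D)}{\operatorname{Var}X}. \tag{2.6}$$

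Thus $\rho$ lies between the slopes of the regressions of $Y_R-LY_D/\delta$ and $Y_R+LY_D/\delta$ on $X$. This form holds for continuous $X$, and needs only the conditional mean of $X$ to be increasing.

### 2.3 Sharpness

**Theorem 2.2.** *Consider models with binary $X$ and $Y_R$ that satisfy Assumption 2.*

*(a) For every prescribed $\delta>0$ and $\Delta_D\ge0$, the supremum of $|\Delta_R-\rho|$ is $\min\{1,\Delta_D/\delta\}$.*

*(b) Fix any law of $U$ with independent atomless components, and any mechanism for $Y_D$ with $h$ increasing. Some mechanisms for $X$ and $Y_R$ give $\rho=0$, $\Delta_R>0$ and $\Delta_D\le3\delta\Delta_R$.*

Part (b) shows that $\delta$ is the right measure of an auxiliary outcome's quality, up to a factor of three. Its case $\delta=0$ shows that connectedness is necessary.

**Proof.** (a) Let $r=\Delta_D/\delta$. The case $r=0$ follows from Theorem 2.1. Otherwise let $U$ take the values $0,1,2$ with positive probabilities $s,\ 1-s-t,\ t$. Suppose that $b:=r(1-s)(1-t)$ lies in $(s,1]$, and put $p=1-s/b$. Define

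$$P(X=1\mid U)=\frac{p}{1-s}1\{U\ge1\},\qquad Y_R=1\{U\ge1\},\qquad h(U)=\frac{\delta\,1\{U=2\}}{t(1-t)},$$

with $Y_D$ Poisson given $U$. The strength of $U$ is $\delta$, and $\rho=0$. Also $\Delta_R=P(U=0\mid X=0)=b$.

Since $X\perp U$ given $U\ge1$, the difference in mean $Y_D$ is $\delta b/((1-s)(1-t))=\delta r$, as prescribed. If $r\le1$, let $s,t\to0$, so that $b\to r$. If $r>1$, choose $s,t$ with $b=1$.

(b) Choose $i$ with $\delta_i=\delta$, and let $V$ be the uniform variable obtained by applying the distribution function of $U_i$ to $U_i$. By independence and monotonicity,

$$\delta=E[h(U)(2V-1)]=2\int_0^1\operatorname{Cov}(h(U),1\{V>s\})\,ds.$$

As $\int_0^1s(1-s)\,ds=1/6$, some $s\in(0,1)$ satisfies $\operatorname{Cov}(h(U),1\{V>s\})\le3\delta s(1-s)$. Take $Y_R=1\{V>s\}$ and

$$P(X=1\mid U)=\tfrac12+\eta\big(1\{V>s\}-(1-s)\big),\qquad0<\eta<\tfrac12.$$

Then $\Delta_R=4\eta s(1-s)$ and $\Delta_D\le12\eta\delta s(1-s)$. ∎

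One would like to drop concordance, to allow any positive dependence among the confounders, or to require only that each confounder affect $Y_D$ as much as it affects $Y_R$. None of these is possible. Recall that $U$ is *associated* if any two increasing events are nonnegatively correlated.

**Proposition 2.3.**

*(a) There are models satisfying both assumptions of SHW, with $\delta=2/9$ and bias $16/35$, in which the law of $(X,Y_D)$ is arbitrarily close to a product law.*

*(b) There is a model with associated $U$, satisfying Assumptions 1 and 2(b), in which $X\perp Y_D$ and the bias is $1/2$.*

*(c) There are concordant models in which each component has equal strength on $Y_R$ and $Y_D$, the bias is $1$, and $\Delta_D\to0$.*

**Proof.** In each example $Y_R$ is a function of $U$ alone, so $\rho=0$.

(a) Let $U$ be uniform on $\{0,1,2\}$, let $Y_D$ be Bernoulli with mean $U/2$, and let $Y_R=1\{U=1\}$. Let $P(X=1\mid U)$ take the values $\frac14-\eta,\ \frac34,\ \frac14+\eta$ for small $\eta>0$. Then $c=\eta/3\ne0$, so their faithfulness assumption holds. Equation (2.5) gives the bias. Let $\eta\to0$.

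(b) Give mass $1/4$ to each of $(0,0),(1,1),(2,2)$ and mass $1/8$ to each of $(0,2),(2,0)$. Any nontrivial increasing events $S,T$ contain $(2,2)$ and omit $(0,0)$. So $S\setminus T$ and $T\setminus S$ have total mass at most $1/2$, and

$$\operatorname{Cov}(1_S,1_T)=P(S\cap T)P(S^c\cap T^c)-P(S\setminus T)P(T\setminus S)\ge\tfrac1{16}-\tfrac1{16}=0.$$

Thus $U$ is associated. The increasing events $A=\{\min_iU_i\ge1\}$ and $B=\{\max_iU_i=2\}$ are independent, each with probability $1/2$. Take $Y_D=1_B$, $Y_R=1_A$ and $P(X=1\mid U)=\frac14+\frac121_A$. Then $\delta_1=\delta_2=1/12$, $X\perp Y_D$ and $\Delta_R=1/2$.

(c) Take $d\ge2$ independent uniform components. Let $X$ and $Y_R$ both equal $1\{\max_iU_i>1-1/d\}$, and let $Y_D=1\{\min_iU_i>1/d\}$. The strengths agree by symmetry. Also $c=(1-1/d)^{2d}-(1-2/d)^d\le1/d$, while $p$ stays bounded away from $0$ and $1$. ∎

Part (b) shows that the same-direction argument for faithfulness needs a condition such as 2(a). Laws of this shape, with an antichain between a top and a bottom point, appear in work on association by Kahn [2022] and Gladkov [2024].

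## 3. Applying the Criterion

### 3.1 Choosing a value for the strength

The observed association between the two outcomes gives a lower bound on the total strength.

**Proposition 3.1.** *Suppose that $Y_R\in[0,1]$ and the components of $U$ are independent. Let $s=|E\operatorname{Cov}(Y_R,Y_D\mid X)|$. Then $\sum_i\delta_i\ge s$.*

**Proof.** We have $\operatorname{Cov}(Y_R,Y_D\mid X)=\operatorname{Cov}(Y_R,h(U)\mid X)$. Applying (2.1) conditionally on $X$,

$$s\le\int E\operatorname{Var}(1\{h(U)>t\}\mid X)\,dt\le\int\operatorname{Var}(1\{h(U)>t\})\,dt.$$

The Efron–Stein inequality, $\operatorname{Var}F\le\sum_iE\operatorname{Var}(F\mid U_{-i})$, bounds the last integral by $\sum_i\delta_i$. ∎

An analyst therefore need only bound the weakest component's *share* of the total strength. With a single confounder the share is one. In that case $s>0$ verifies connectedness, and Theorem 2.1(iv) becomes $|\Delta_R-\rho|\le\Delta_D/s$, whose right side is observable.

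### 3.2 Confidence intervals

Suppose we have $n$ independent observations with $X$ binary and $Y_R,Y_D\in[0,1]$. Let $n_0,n_1$ be the group sizes, and let hats denote sample differences in means. Let $\mathcal M$ be the class of concordant models with $\delta\ge\delta_0$, in all dimensions.

**Proposition 3.2.** *The interval*

$$\hat\Delta_R\pm\left(\frac{\hat\Delta_D}{\delta_0}+\Big(1+\frac1{\delta_0}\Big)\sqrt{\frac12\Big(\frac1{n_0}+\frac1{n_1}\Big)\log\frac2\alpha}\right),$$

*taken to be $\mathbb R$ if a group is empty, covers $\rho$ with probability at least $1-\alpha$ throughout $\mathcal M$. Conversely, let $\delta_0\le1/8$ and $\alpha<1/4$. Any interval with this coverage has expected length at least*

$$\big(\tfrac12-2\alpha\big)\min\{1,\ (14\delta_0\sqrt n)^{-1}\}$$

*in some model of $\mathcal M$ with $X\perp Y_D$.*

**Proof.** By Theorem 2.1(iv), $\rho$ lies between the population differences in means of $Y_R\mp Y_D/\delta_0$. Each of these two variables has range at most $1+1/\delta_0$. Given the treatments, Hoeffding's inequality shows that each endpoint fails with probability at most $\alpha/2$.

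For the converse, let $U=\pm1$ be a fair sign and let $Y_D$ be Bernoulli with mean $\frac12+2\delta_0U$, so that $\delta=\delta_0$. Put $b=\min\{1,(14\delta_0\sqrt n)^{-1}\}$, and compare two models.

- In the first, $X$ is a fair bit independent of $U$. The outcome $Y_R$ equals $X$ with probability $b$ and $1\{U=1\}$ otherwise. Here $\rho=b$.
- In the second, $P(X=1\mid U)=(1+bU)/2$ and $Y_R=1\{U=1\}$. Here $\rho=0$.

The two laws of $(X,Y_R)$ agree. The two values of $P(Y_D=1\mid X,Y_R)$ lie in $[\frac14,\frac34]$ and differ by at most $4\delta_0b$. The Kullback–Leibler divergence per observation is therefore at most $\frac{256}3\delta_0^2b^2$.

By Pinsker's inequality, the two samples are within total variation distance $1/2$. Under the first model the interval thus contains both $0$ and $b$ with probability at least $\frac12-2\alpha$. ∎

Both of these models satisfy the assumptions of SHW. Letting $\delta_0\to0$ shows that their assumptions alone support no uniformly valid interval whose length shrinks uniformly, even under exact independence.

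### 3.3 Sensitivity to identifying assumptions

The bound degrades gradually when some confounders are disconnected or some effects are not monotone. We use the notation of (2.5).

**Proposition 3.3.** *Let $X$ be binary and $Y_R\in[0,1]$, and suppose that Assumption 2(a) holds.*

*(a) Suppose that 2(b) holds and $\delta_1,\dots,\delta_k>0$. Suppose also that $m$ is the sum of a $[0,1]$-valued function of $U_1,\dots,U_k$ and a remainder with range at most $\epsilon$. Then*

$$|\Delta_R-\rho|\le\frac{\Delta_D}{\min_{i\le k}\delta_i}+\epsilon.$$

*(b) Suppose that Assumption 1 holds, and that $\bar e,\bar h$ are square-integrable functions with $\bar e\pm e$ and $\bar h\pm h$ increasing. If $|c|\ge\gamma\operatorname{Cov}(\bar e,\bar h)$ for some $\gamma>0$, then $|\Delta_R-\rho|\le|\Delta_D|/(\gamma\delta)$.*

**Proof.** (a) Let $\tilde e,\tilde h$ be the conditional expectations of $e,h$ given $\xi_1,\dots,\xi_k$. They are increasing in these noises, and $\tilde h$ has the same $\delta_i^*$ as $h$ for $i\le k$.

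Applied to the remaining noises, (2.3) shows that the conditional covariance of $e$ and $h$ is nonnegative. Applied to the first $k$, together with Step 3, it then gives

$$c\ge\operatorname{Cov}(\tilde e,\tilde h)\ge G(\tilde e)\min_{i\le k}\delta_i.$$

By (2.1), $|\operatorname{Cov}(e,m)|\le G(\tilde e)+\epsilon G(e)$. Now use $G(e)\le p(1-p)$ and (2.5).

(b) The points $U$ and $U^{(i)}$ are comparable, so $\delta_i(\bar h)\ge\delta_i(h)$. Write $e=e_+-e_-$ with $e_\pm=(\bar e\pm e)/2$. Lemma 1 gives

$$G(e)\le G(e_+)+G(e_-)\le\operatorname{Cov}(\bar e,\bar h)/\delta,$$

and (2.5) finishes the proof. ∎

Functions $\bar e,\bar h$ always exist when $U$ takes finitely many values. The parameter $\gamma$ quantifies faithfulness: it is the fraction of the gross covariance that survives cancellation. Under concordance we may take $\gamma=1$.

## 4. Connections to other methods

### 4.1 Negative controls and proxies

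Sofer et al. [2016] assume that the two outcomes are equally confounded. Rohde and Hazlett [2023] postulate a range for the ratio of the two biases in linear models. Theorem 2.1 derives such a range nonparametrically, from a quantity that involves only $U$ and $Y_D$.

Proximal identification [Miao et al., 2018] uses two proxies and a completeness condition. With one proxy, Kuroki and Pearl [2014] and Vollmer et al. [2026] use a known error mechanism, and their sufficient conditions ask for a proxy at least as rich as the confounder. Park et al. [2024] and Ghassami et al. [2023] rely on bridge functions. Our bound uses none of these conditions, and applies to a single binary $Y_D$ with many continuous confounders.

### 4.2 Methods based on monotonicity

Monotone effects are known to determine the sign of covariances and of biases [VanderWeele and Robins, 2010; Ogburn and VanderWeele, 2012]. Fallat et al. [2017] obtain faithfulness from total positivity, and Chan and Pak [2026] characterize equality in the FKG inequality. These qualitative results are the closest precedents for Theorem 2.1(ii). They do not bound the bias when $c>0$.

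### 4.3 Correlation inequalities

Talagrand [1996] bounded the covariance of increasing events from below in terms of influences, with a logarithmic loss. For independent fair bits, Friedgut, Kahn, Kalai and Keller [2018] conjectured a bound by variance times minimum influence. Chang, Liu and Liu [2026] proved it, with a constant twice that of Lemma 1. Step 1 recovers their constant if the factor $q/(q-1)$ is kept.

The eigenvalue count is their idea. The causal problem calls for real-valued confounders that may depend on one another, and Step 3 is what accommodates the dependence. Proposition 2.3(b) marks the limit of that extension.

## 5. Application: Impact of a Recommender System

Let $X$ count daily visits to a product, and suppose each visit produces a click on a recommendation with probability $\beta(U)\in[0,1]$. An externally added visit then yields $E\beta(U)$ clicks on average. Since $EY_R=E[X\beta(U)]$, the argument for (2.6) gives

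$$|EY_R-E\beta(U)\,EX|\le c/\delta.$$

SHW analyze many 15-day windows and keep those that pass an independence test. Index the windows by $j$, and let each have its own concordant model with $\delta\ge\delta_0$. Summing the last inequality gives

$$\left|\frac{\sum_jEY_{R,j}}{\sum_jEX_j}-\frac{\sum_jEX_j\,E\beta_j(U_j)}{\sum_jEX_j}\right|\le\frac{\sum_jc_j}{\delta_0\sum_jEX_j}.$$

The left side is the bias of the pooled click-through rate for the traffic-weighted causal rate.

If the days within a window are independent and identically distributed, the sample covariance is unbiased for $c_j$, however short the window. Because the bound is linear, these noisy estimates can simply be added, and no window has to be certified as independent. We have not reanalyzed the data of SHW.

## 6. Discussion

Concordance is not implied by faithfulness, so Theorem 2.1 exchanges one assumption for another. Proposition 2.3(a) shows that no robust version can rest on the assumptions of SHW alone, and Proposition 3.3(b) covers non-monotone models.

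With several confounders, $\delta$ is a sensitivity parameter, and intervals should be reported over a range of its values. It tends to shrink as confounders are added, and Theorem 2.2(b) shows that the resulting loss is real.

Our bound is exact as a function of $\Delta_D$ and $\delta$, but other features of the data could narrow it. For example, fix $p$ as well as $r=\Delta_D/\delta\le1$. Taking $s=b(1-p)$ and $t\to0$ in the proof of Theorem 2.2(a) shows that the worst-case bias lies between $r/(1+(1-p)r)$ and $r$. The constant is thus optimal for every $p$, but we have not determined the exact curve for fixed $p$.

## 7. Conclusion

When confounders act concordantly, the covariance between a treatment and one auxiliary outcome bounds the distance between the observed assignment and a randomized one. The split-door criterion is the case in which this covariance is zero.
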